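\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\renewcommand{\d}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Spontaneous Symmetry Breaking without polynomial truncation: a rigorous Functional Renormalization Group flow around the vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Functional Renormalization Group (FRG) evolution of the $\mathbb Z_2$ scalar model around its running vacuum, keeping all vertices of the local potential approximation with the optimized regulator. We prove that the flow exists at every scale and that its mass stays positive. The quartic Ward identity proposed as the signature of Spontaneous Symmetry Breaking (SSB) is not preserved. We replace it by an exact identity, whose Ward ratio jumps from zero to one with an explicit crossover profile. For $d>2$ and sufficiently weak coupling there is a unique critical bare mass, and the transition is continuous. For $d\le2$ the symmetry is always restored at a nonzero scale. At every noncritical point all vacuum vertices converge with error $O(k^{d+2})$, the limiting mass is positive, and the regulator and the explicit breaking can be removed in either order.
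\end{abstract}

\section{Introduction}

Spontaneous Symmetry Breaking (SSB) is usually recognized from the degenerate minima of an effective potential. In the Functional Renormalization Group (FRG) \cite{Wetterich} this potential depends on a scale $k$, and it becomes flat between the minima as $k\to0$. Masses and couplings are read off at the edge of the flat region, exactly where the limiting potential ceases to be smooth.

Jakov\'ac, Mati and P\'osfay \cite{JMP} proposed to follow only the expansion around the vacuum, with a small explicit breaking. Related flows appear in \cite{SHML,SK}. They kept a mass $m_k$, a cubic coupling $g_k$ and a quartic coupling $\lambda_k$, and chose a truncation in which the Ward ratio
\begin{equation}
\label{eq:r}
r_k^2=\frac{g_k^2}{3\lambda_km_k^2}
\end{equation}
has the partial fixed points $0$ and $1$. Their numerical solution passes rapidly from one value to the other, so that $r_k$ can serve as an order parameter.

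Three questions have to be answered before this description can be trusted beyond three couplings.
\begin{enumerate}
\item Does the untruncated flow exist? Its denominator comes arbitrarily close to zero in the broken phase. There are general arguments that the pole is avoided \cite{LPV}, but the detailed study \cite{PW} has to adopt this as a numerically supported hypothesis. The rigorous results we know concern fixed points \cite{Felder}, or local solutions of Lorentzian flows \cite{DP,Costeri}.
\item Is the jump of the Ward ratio a property of the flow? The truncation of \cite{JMP} was selected because it preserves $r_k=1$, so it cannot decide this.
\item Does a broken phase survive at $k=0$, and do the vertices at the running vacuum converge to the physical ones? Numerical solutions and asymptotic analyses indicate that the curvature jumps at the edge of the flat region \cite{BL,IPPR,Caillol}, and that order requires $d>2$ \cite{Defenu}; for a recent account see \cite{PGC}. The asymptotic analyses assume the form of the infrared solution. They do not control the higher vertices at a vacuum that approaches the developing singularity.
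\end{enumerate}

We answer the three questions, with proofs, for the equation from which \cite{JMP} starts: the local potential approximation (LPA) with Litim's regulator. The flow exists globally. The relation $r_k=1$ fails, but an exact Ward ratio takes over its role. The phase diagram has at most one critical point, and everywhere else all vertices converge.

We borrow several ideas. The Legendre map to the Polchinski form of the LPA is due to Morris \cite{Morris}, and the diffusion process associated with a Polchinski equation is reviewed in \cite{BBD}. Two of our inequalities are modelled on the Griffiths--Hurst--Sherman (GHS) \cite{GHS,EMN} and Aizenman--Barsky--Fern\'andez \cite{ABF} inequalities for ferromagnets. The theorems for lattice ferromagnets, or for discrete hierarchical models \cite{BS}, do not apply to the LPA equation, so we derive what we need from the flow itself.

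In Section \ref{sec:FRG} we fix the equation and recall the analytic tools. Section \ref{sec:vacuum} contains the flow around the vacuum and its Ward identity. In Section \ref{sec:alt} we rewrite the flow in terms of the source, construct its solution and prove the inequalities. Section \ref{sec:results} treats the Ward ratio, the phase diagram and the infrared limit. We conclude in Section \ref{sec:discussion}.

\section{Functional Renormalization Group}
\label{sec:FRG}

With Litim's regulator \cite{Litim}, and with the angular factor absorbed as in \cite{JMP}, the LPA equation in dimension $d>0$ is
\begin{equation}
\label{eq:LPA}
\d_kU_k(x)=\frac{k^{d+1}}{k^2+U_k''(x)},\qquad
U_\Lambda(x)=\frac\mu2x^2+\frac\lambda{24}x^4 .
\end{equation}
Here $x$ is the field measured from the symmetric point. We choose units with $\Lambda=1$ and assume $\lambda>0$ and $\mu>-1$. The last condition says that the initial denominator is positive. We call a solution \emph{regular} if it is smooth on $(0,1]\times\mathbb R$ and its denominator has a positive lower bound on each strip $[k_0,1]\times\mathbb R$, $k_0>0$.

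Writing $u=U_k'$ and $w=k^2+u'$, we obtain
\begin{equation}
\label{eq:u}
-\d_ku=\kappa u'',\qquad \kappa=\frac{k^{d+1}}{w^2}.
\end{equation}
This is a nonlinear diffusion equation towards the infrared, a structure also used in numerical work \cite{KSF}.

We will often use the following maximum principle. Let $f(t,y)$ be smooth and polynomially bounded for $t\in[t_0,1]$, with $y$ in $\mathbb R$ or in $[0,\infty)$. Suppose that in the interior
\begin{equation}
\label{eq:MP}
-\d_tf\le a_2f''+a_1f'+a_0f,
\end{equation}
where $0\le a_2\le C$, $ya_1\le C(1+y^2)$ and $a_0\le C$. If $f\le0$ at $t=1$, and also at $y=0$ in the half-line case, then $f\le0$ everywhere. Indeed, for large $q$ and then large $c$, the function $f-\varepsilon e^{c(1-t)}(1+y^2)^q$ tends to $-\infty$ at infinity and cannot have a first zero as $t$ decreases.

We also use the strong maximum principle and Hopf's boundary lemma \cite{ProtterW}, and two standard facts about the Burgers equation with a smooth, strictly positive, time dependent viscosity \cite{LSU}. First, bounded data with bounded derivatives give a unique solution of the same kind. Second, a bound on a solution in a space-time rectangle bounds all its derivatives in a smaller rectangle, up to the initial line if the data are smooth. We refer to the latter as the local estimates.

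\section{Effective potential around the vacuum, to all orders}
\label{sec:vacuum}

Let $\varphi$ be the field measured from the vacuum. Before truncation, the evolution equation of \cite{JMP} reads
\begin{equation}
\label{eq:V}
\d_kV_k=\delta A_k\,V_k'+\frac{k^{d+1}}{k^2+V_k''},\qquad V_k'(0)=0 .
\end{equation}
We denote the vertices by $v_n=V_k^{(n)}(0)$, so that $v_2=m_k^2$, $v_3=g_k$ and $v_4=\lambda_k$, and we put $\omega^2=k^2+m_k^2$. Differentiation at $\varphi=0$ gives
\begin{equation}
\label{eq:hier}
\delta A_k=\frac{k^{d+1}g_k}{\omega^4m_k^2},\qquad
\d_kv_n=\delta A_k\,v_{n+1}+k^{d+1}\,\d_\varphi^n\frac1{k^2+V_k''}\bigg|_{\varphi=0}.
\end{equation}
The first three equations are
\begin{align}
\d_km_k^2&=\frac{k^{d+1}}{\omega^4}\Big[\frac{g_k^2}{m_k^2}+\frac{2g_k^2}{\omega^2}-\lambda_k\Big],\nonumber\\
\d_kg_k&=\frac{k^{d+1}}{\omega^4}\Big[\frac{g_k\lambda_k}{m_k^2}+\frac{6g_k\lambda_k}{\omega^2}-\Big\{v_5+\frac{6g_k^3}{\omega^4}\Big\}\Big],\label{eq:three}\\
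\d_k\lambda_k&=\frac{k^{d+1}}{\omega^4}\Big[\frac{6\lambda_k^2}{\omega^2}+\Big\{\frac{g_kv_5}{m_k^2}+\frac{8g_kv_5}{\omega^2}-v_6-\frac{36g_k^2\lambda_k}{\omega^4}+\frac{24g_k^4}{\omega^6}\Big\}\Big].\nonumber
\end{align}
Dropping the braces gives the system of \cite{JMP}. The braces do not vanish even for a quartic potential. If we start from one with $r_\Lambda=1$, we find
\begin{equation}
\label{eq:fail}
\d_k\ln r_k^2\big|_{k=\Lambda}=\frac{24g_\Lambda^2(1-2m_\Lambda^2)}{(1+m_\Lambda^2)^5}.
\end{equation}
Thus $r_k=1$ is not a partial fixed point of the full flow, and we need another form of the Ward identity.

We start from a quartic $V_\Lambda$ with $m_\Lambda^2,g_\Lambda,\lambda>0$ and $r_\Lambda<1$, and define
\begin{equation}
\label{eq:par}
\Phi_\Lambda=\frac{g_\Lambda}\lambda,\qquad
\mu=m_\Lambda^2-\frac{g_\Lambda^2}{2\lambda},\qquad
h=\Phi_\Lambda m_\Lambda^2(1-r_\Lambda^2)>0 .
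\end{equation}
Up to a constant, $V_\Lambda(\varphi)$ equals $U_\Lambda(x)-hx$ at $x=\Phi_\Lambda+\varphi$. We therefore label the flows by $(\mu,\lambda,h)$. Negative $g_\Lambda$ is covered by reflection.

\begin{theorem}
\label{th:flow}
For all $d,\lambda,h>0$ and $\mu>-1$, equation \eqref{eq:V} has exactly one regular solution. At every scale $m_k^2>0$ and $g_k>0$. The function $V_k'''$ has a single zero, at a point $-\Phi_k<0$. It satisfies $\d_k\Phi_k=\delta A_k$, and the Ward identity
\begin{equation}
\label{eq:Ward}
V_k(-2\Phi_k-\varphi)-V_k(\varphi)=2h(\Phi_k+\varphi)
\end{equation}
holds. The exact Ward ratio $R_k>0$, defined by
\begin{equation}
\label{eq:R}
R_k^2=1+\frac{V_k'(-\Phi_k)}{\Phi_kV_k''(0)}=1-\frac h{\Phi_km_k^2},
\end{equation}
obeys $0<R_k^2<1$ and $R_k^2\le\lambda\Phi_k^2/(3m_k^2)$.
\end{theorem}

The proof is given in the next section. Note that $\Phi_k$ and $R_k$ are determined by the function $V_k$ alone, and that $R_k=r_k$ whenever $V_k$ is quartic, by the computation in \eqref{eq:par}. The quantity $1-R_k^2=\d\ln\Phi_k/\d\ln h$ is a scale dependent version of the susceptibility ratio used in \cite{KK,SFR}.

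\section{Alternative form of the evolution equations}
\label{sec:alt}

Following the Legendre map of \cite{Morris}, we put $s=k^2$ and use the source $J=u(x)+sx$ as the variable. Let $x=M(s,J)$ be the inverse function, and write $\chi_j=\d_J^jM$ and $\chi=\chi_1$. Then
\begin{equation}
\label{eq:dict}
w=\frac1\chi,\qquad u''=-\frac{\chi_2}{\chi^3},\qquad \d_su+x=-\frac{\d_sM}\chi ,
\end{equation}
and \eqref{eq:u} is equivalent to a Burgers equation:
\begin{equation}
\label{eq:Burgers}
\cL M=0,\qquad \cL=\d_s+M\d_J+\nu\d_J^2,\qquad \nu=\tfrac12s^{d/2}.
\end{equation}
Its derivatives satisfy $\cL\chi=-\chi^2$ and, for $j\ge2$,
\begin{equation}
\label{eq:chij}
\cL\chi_j+(j+1)\chi\chi_j=-\sum_{i=2}^{j-1}\binom ji\chi_i\chi_{j+1-i}.
\end{equation}

The operator $\cL$ generates a diffusion that runs towards the ultraviolet. With a Brownian motion $W$, it is given for $\sigma\ge s$ by
\begin{equation}
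\label{eq:X}
X_\sigma=J+\int_s^\sigma M(\rho,X_\rho)\,d\rho+N_\sigma-N_s,\qquad N_\sigma=\int_0^\sigma\rho^{d/4}dW_\rho .
\end{equation}
By It\^o's formula the drift of $f(\sigma,X_\sigma)$ is $\cL f$. In particular $M(\sigma,X_\sigma)$ is a local martingale.

We first construct the solution and establish the GHS property.

\begin{lemma}
\label{lem:exist}
Equation \eqref{eq:LPA} has a unique regular solution. It is even, and it and its field derivatives are continuously differentiable in $\mu$. Moreover $u''(x)>0$ for $x>0$, $u'''(0)>0$, and for $x\ge0$
\begin{equation}
\label{eq:growth}
u_\Lambda(x)\le u_k(x)\le C(1+x^3),\qquad u_k'(x)\le C(1+x^3),
\end{equation}
with $C$ independent of $k$ and locally uniform in $\mu$.
\end{lemma}

\begin{proof}
The initial function $M_\Lambda$ is odd, increasing, concave for $J>0$ and $O(J^{1/3})$ at infinity. Its derivatives are bounded. We solve \eqref{eq:Burgers} on $[s_0,1]$, $s_0>0$, with the bounded data $n\tanh(M_\Lambda/n)$. The solutions are odd. The maximum principle gives $\chi\ge0$, and also $\chi_2\le0$ for $J\ge0$, since $\chi_2$ vanishes at $J=0$ and $(\cL+3\chi)\chi_2=0$. Comparison with the exact solution $(A+J)/(1+s)$ gives
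\begin{equation}
\label{eq:Mbound}
0\le M\le A+J\qquad(J\ge0)
\end{equation}
for a constant $A$ independent of $n$ and $s_0$.

The local estimates now bound $\chi(s,0)$ on $[s_0,1]$, uniformly in $n$. By concavity this bounds $\chi$ for all $J$. Equation \eqref{eq:chij} is linear in $\chi_j$, with a source of lower order, so the maximum principle bounds every $\chi_j$ by induction. A subsequence converges to a smooth solution on $(0,1]\times\mathbb R$ with the same properties.

The difference $f=\tilde M-M$ of two solutions with bounded slope satisfies
\[
\d_sf+\tilde Mf'+\nu f''+\chi f=0 .
\]
This gives uniqueness. Applied to difference quotients in $\mu$, whose initial values have bounded derivatives of all orders $j\ge0$, it also gives differentiability in $\mu$. The function $D=-\d_\mu M$ is bounded together with its $J$ derivatives on each strip, and
\begin{equation}
\label{eq:D}
(\cL+\chi)D=0,\qquad D|_{s=1}=M\chi .
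\end{equation}

The strong maximum principle gives $\chi>0$, and $\chi_2<0$ for $J>0$. Hopf's lemma gives $\chi_3(s,0)<0$. To see that $M$ is onto, stop the process \eqref{eq:X} at $X=0$. Its drift is nonnegative, and $M(\sigma,X_\sigma)$ is a nonnegative supermartingale. Hence
\[
M(s,J)\ge M_\Lambda(J/2)\;\PP\Big(\inf_{s\le\sigma\le1}(N_\sigma-N_s)>-J/2\Big),
\]
which diverges as $J\to\infty$. We can therefore invert $M$ to obtain $u$, and integrate to obtain $U_k$, fixing $U_k(0)$ by \eqref{eq:LPA}. Conversely, every regular solution gives an $M$ of bounded slope. The signs of $u''$ and $u'''(0)$ follow from \eqref{eq:dict}.

By \eqref{eq:u}, $u_k(x)$ increases as $k$ decreases for $x>0$, which is the lower bound in \eqref{eq:growth}. Choose $x_0>0$ with $u_\Lambda(x_0)\ge x_0$. For $x\ge x_0$ convexity gives $u'\ge u/x\ge1$. There $0\le\d_kU_k\le1$, and so
\[
u_k(x)\le U_k(x+1)-U_k(x)\le U_\Lambda(x+1)-U_\Lambda(x)+1 .
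\]
Convexity extends the upper bound to $x\le x_0$, and gives $u'(x)\le u(x+1)-u(x)$.
\end{proof}

The next inequality compares the dependence on the field with the dependence on the bare mass. It will exclude an interval of critical points.

\begin{lemma}
\label{lem:ABF}
Let $a=\d_\mu u$. For all $k\in(0,1]$ and $x\ge0$,
\begin{equation}
\label{eq:ABF}
0\le a\le x,\qquad xu'-u\le\frac\lambda3x^2a .
\end{equation}
\end{lemma}

\begin{proof}
We have $a=D/\chi$. On $J\ge0$ we have $(\cL+\chi)(M\chi)=2\nu\chi\chi_2\le0$, so \eqref{eq:D} and the maximum principle give $0\le D\le M\chi$. This is the first claim.

The ratio $p=D/M$ is smooth, even and nonnegative. Since $\cL M=0$, it obeys $\cL p+2\nu(\chi/M)p'+\chi p=0$. Differentiating, we find for $J>0$
\[
\cL p'+2\nu\frac\chi Mp''+\Big[2\chi+2\nu\Big(\frac\chi M\Big)'\Big]p'=-\chi_2\,p\ge0 .
\]
Concavity gives $J\chi/M\le1$ and $(\chi/M)'\le0$, so $p'$ satisfies \eqref{eq:MP}. It vanishes at $J=0$ and equals $\chi_2\le0$ at $s=1$. Thus $p$ is nonincreasing for $J>0$, and so is $\chi p$. Since $\kappa a/x=k^{d+1}\chi p$, we obtain in the variable $x$
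\begin{equation}
\label{eq:mono}
(\kappa a/x)'\le0\qquad(x>0).
\end{equation}

Now put $Q=(u/x)'$. From \eqref{eq:u} and $u''=xQ'+2Q$ we get
\[
-\d_kQ=(\kappa Q'+2\kappa Q/x)',\qquad -\d_ka=(\kappa a')' .
\]
Define the smooth even function $G$ by $xG=Q-\lambda a/3$. It vanishes at $k=1$, and by \eqref{eq:mono}
\[
-\d_kG\le\kappa G''+\Big(\frac{4\kappa}x+\kappa'\Big)G'+\frac{3\kappa'}xG .
\]
This holds on the whole line, with $G'/x$ read as $G''$ at $x=0$. At a maximum located at the origin that term has the sign of a diffusion term, so the proof of the maximum principle is unchanged. We have $\kappa'/x\le0$, and $G$ is polynomially bounded by \eqref{eq:growth}. Hence $G\le0$, which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flow}]
On $[0,\infty)$ the function $u_k$ is strictly convex, starts at zero and tends to infinity. So $u_k(\Phi_k)=h$ has one positive root, and there $\Phi_ku_k'>u_k=h$. Up to a constant we set
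\[
V_k(\varphi)=U_k(\Phi_k+\varphi)-h(\Phi_k+\varphi).
\]
This solves \eqref{eq:V} with $\delta A_k=\d_k\Phi_k$. Conversely, undoing the shift turns any regular solution of \eqref{eq:V} into one of \eqref{eq:LPA}. The shift stays positive because $u_k(0)\ne h$, so the solution is unique.

The identity \eqref{eq:Ward} expresses that $U_k$ is even. The statements about $V_k'''$ and $g_k$ follow from Lemma \ref{lem:exist}. The inequality $\Phi_km_k^2>h>0$ gives $m_k^2>0$ and $0<R_k^2<1$. Finally $R_k^2=(xu'-u)/(xu')$ at $x=\Phi_k$, so the last bound follows from \eqref{eq:ABF}.
\end{proof}

\section{Results}
\label{sec:results}

We begin with the limit $h\to0$ at a fixed scale. By Lemma \ref{lem:exist},
\begin{equation}
\label{eq:origin}
\d_kU_k''(0)=-\kappa(0)\,u'''(0)<0 ,
\end{equation}
so the curvature at the symmetric point changes sign at most once. Let $k_c$ be the supremum of the scales where it is positive, with $k_c=0$ if there are none.

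As $h\to0$, the vacuum $\Phi_k$ tends to the largest zero $\bar\Phi_k$ of $u_k$. This zero is the origin for $k<k_c$, and it is positive and simple for $k>k_c$. By \eqref{eq:u} it is nondecreasing in $k$, so that
\begin{equation}
\Phi_*=\lim_{k\to0}\bar\Phi_k
\end{equation}
exists. We call the theory \emph{symmetric} if $k_c>0$, and \emph{broken} if $\Phi_*>0$.

\begin{theorem}
\label{th:jump}
As $h\to0$ we have $R_k\to0$ for $0<k<k_c$, and $R_k\to1$ for $k>k_c$. If $0<k_c<1$, put
\[
\lambda_c=U_{k_c}''''(0),\qquad \epsilon=(6h/\lambda_c)^{1/3},\qquad k=k_c+\tfrac16k_c^{3-d}\epsilon^2\xi ,
\]
and let $z$ be the positive root of $z^3-\xi z=1$. Then, uniformly for bounded $\xi$,
\begin{equation}
\label{eq:cross}
R_k^2=\frac{2z^3}{1+2z^3}+O(h^{2/3}),\qquad r_k^2=R_k^2+O(h^{2/3}).
\end{equation}
\end{theorem}

\begin{proof}
For $k<k_c$ both $h/\Phi_k$ and $m_k^2$ tend to $U_k''(0)>0$. For $k>k_c$ the product $\Phi_km_k^2$ has a positive limit. With \eqref{eq:R} this proves the first statement.

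At $k_c$ the derivative \eqref{eq:origin} equals $-k_c^{d-3}\lambda_c$. Since $u$ is odd and smooth in $(k,x)$, Taylor's formula gives $u_k(\epsilon y)/h=y^3-\xi y+O(\epsilon^2)$, together with three $y$ derivatives, for bounded $y$ and $\xi$. The root $z$ is simple. Up to relative errors $O(\epsilon^2)$ we therefore have
\[
\Phi_k=\epsilon z,\qquad m_k^2=\tfrac16\lambda_c\epsilon^2(2z^2+1/z),\qquad g_k=\lambda_c\epsilon z,\qquad\lambda_k=\lambda_c .
\]
Substitution into \eqref{eq:r} and \eqref{eq:R} gives \eqref{eq:cross}.
\end{proof}

The accelerated running seen in \cite{JMP} is thus a property of the full flow. It takes place in a window of width $h^{2/3}$, with a profile independent of $d$, $\mu$ and $\lambda$. Inside the window the two ratios agree to leading order. Outside it, \eqref{eq:fail} shows that $r_k$ need not stay at one.

Next we ask whether $k_c=0$ and $\Phi_*>0$ can occur. For $d>2$ we put
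\[
\alpha=\frac{d-2}2,\qquad \ell=k^\alpha,\qquad b=\frac7\alpha+\ln\frac\alpha2>0 .
\]
The following criterion establishes SSB from the potential at a single scale.

\begin{lemma}
\label{lem:barrier}
Let $d>2$, $B>0$ and $0<\zeta\le\frac12$, and define
\[
\hat u_k(x)=\zeta k^2(E-x),\qquad E=\ell\,e^{-b-B/\ell}\sinh(x/\ell).
\]
If $u_{k_1}\le\hat u_{k_1}$ on $[0,\infty)$ for some $k_1\in(0,1]$, then $\Phi_*\ge B$.
\end{lemma}

\begin{proof}
Let $x>0$ and $z=(x-B)/\ell$. The inequalities $\sinh y\le ye^y$ and $\coth y\ge1$ give
\[
x/E\ge e^{b-z},\qquad -k\d_k\ln E\ge\alpha(z-1).
\]
Consequently
\[
-\d_k\hat u\ge\zeta kE\,\big[2e^{b-z}-2+\alpha(z-1)\big]\ge5\zeta kE ,
\]
where we minimized over $z$. On the other hand $k^2+\hat u'\ge k^2/2$ and $\hat u''=\zeta k^2E/\ell^2$, so
\[
\frac{k^{d+1}\hat u''}{(k^2+\hat u')^2}\le4\zeta kE<-\d_k\hat u .
\]

The difference $u-\hat u$ vanishes at $x=0$, and tends to $-\infty$ at large $x$ by \eqref{eq:growth}. Suppose that, as $k$ decreases, its maximum reaches some $\varepsilon>0$ for the first time. At that point $u'=\hat u'$, $u''\le\hat u''$ and $-\d_ku\ge-\d_k\hat u$. This contradicts \eqref{eq:u} and the last display. Hence $u_k\le\hat u_k$ for all $k\le k_1$. At $x=B$ we have $E\le Be^{-b}<B$, so $u_k(B)<0$ and $\bar\Phi_k>B$.
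\end{proof}

We also need to know that, in the broken phase, the negative part of $u_k$ is of order $k^2$.

\begin{lemma}
\label{lem:depth}
Let $d>2$ and $\Phi_*>0$, and put $\eta_k=-\min_{x\ge0}u_k(x)$. There is $c_0>0$ such that $\eta_k\ge c_0k^2$ and $u_k(\Phi_*/2)\le-c_0k^2/8$ for all small $k$.
\end{lemma}

\begin{proof}
Take $k$ so small that $\bar\Phi_k\le2\Phi_*$. The function $-u_k$ is concave on $[0,\bar\Phi_k]$ and vanishes at both ends. Between $x_1=\Phi_*/4$ and $x_2=\Phi_*/2$ we therefore have
\[
\eta_k/8\le-u_k\le\eta_k,\qquad|u_k'|\le4\eta_k/\Phi_* .
\]
So $I_k=U_k(x_1)-U_k(x_2)$ lies between $\eta_k\Phi_*/32$ and $\eta_k\Phi_*/4$. Whenever $I_k/k^2\le\Phi_*^2/256$, these bounds give $w\ge k^2/2$ on $[x_1,x_2]$, and then
\[
\d_kI_k=k^{d+1}\,\frac{u'(x_2)-u'(x_1)}{w(x_1)w(x_2)}\le\frac{1024}{\Phi_*^2}\,k^{d-3}I_k .
\]
For small $k$ the right hand side is less than $2I_k/k$, because $d>2$. Thus $I_k/k^2$ grows towards the infrared whenever it is below $\Phi_*^2/256$. It is therefore bounded away from zero, and both claims follow.
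\end{proof}

We can now determine the phase diagram at fixed $\lambda$.

\begin{theorem}
\label{th:phase}
For $d\le2$ the theory is symmetric for every $\mu>-1$. For $d>2$ there is a number $\mu_c\in[-1,0)$, with
\[
\mu_c\ge-C_d\lambda,\qquad C_d=\alpha e^{7/\alpha},
\]
such that the theory is symmetric exactly for $\mu>\mu_c$. Suppose that $\mu_c>-1$, which holds in particular for $\lambda<1/C_d$. Then
\begin{equation}
\label{eq:meanfield}
\frac{6(\mu_c-\mu)}\lambda\le\Phi_*^2\le-\frac{6\mu}\lambda\qquad(-1<\mu<\mu_c),
\end{equation}
and the transition is continuous: $\Phi_*(\mu)\to\Phi_*(\mu_c)=0$ as $\mu\uparrow\mu_c$.
\end{theorem}

\begin{proof}
\emph{A single threshold.} If $\bar\Phi_k>0$, then \eqref{eq:ABF} at $x=\bar\Phi_k$ gives
\[
\d_\mu\bar\Phi_k^2=-\frac{2\bar\Phi_k\,a}{u'}\le-\frac6\lambda .
\]
Integrating in $\mu$ and letting $k\to0$, we obtain in every dimension
\begin{equation}
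\label{eq:sharp}
k_c(\mu)=0\quad\Longrightarrow\quad\Phi_*^2(\mu')\ge\frac{6(\mu-\mu')}\lambda\quad\text{for }-1<\mu'<\mu .
\end{equation}
The set of symmetric $\mu$ is open, because $U_k''(0)$ is continuous in $\mu$. It contains $[0,\infty)$ by \eqref{eq:origin}. By \eqref{eq:sharp} it is an interval $(\mu_c,\infty)$, and the lower bound in \eqref{eq:meanfield} holds. The upper bound is $\Phi_*\le\bar\Phi_\Lambda$.

\emph{No order for $d\le2$.} Start the process \eqref{eq:X} at $J_s=s\bar\Phi_k$, where $M=\bar\Phi_k$, and use the same $W$ for all small $s$. Let $T$ be its exit time from $(0,1)$, capped at $\sigma=1$. With $A'=A+1$, optional stopping and \eqref{eq:Mbound} give
\[
\bar\Phi_k=\EE\,M(T,X_T)\le A'\,\PP(X_T>0).
\]
The process $N$ is a Brownian motion run with the clock $\sigma^{1+d/2}/(1+d/2)$, which is at least $\sigma^2/2$ for $d\le2$. By the law of the iterated logarithm, $\liminf_{\sigma\to0}N_\sigma/\sigma=-\infty$. Almost surely there is thus a $\sigma_*\in(0,1)$ such that $A'\sigma+N_\sigma$ stays below $1/2$ on $[0,\sigma_*]$ and is negative at $\sigma_*$.

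Up to time $T$ we have $X_\sigma\le(J_s-N_s)+A'\sigma+N_\sigma$, and $J_s-N_s\to0$ as $s\to0$. For all sufficiently small $s$ the process therefore exits at zero. Hence $\PP(X_T>0)\to0$, and $\Phi_*=0$ for every $\mu$. Now \eqref{eq:sharp} excludes $k_c=0$.

\emph{Order for $d>2$.} Let $-1<\mu<-C_d\lambda$. Put $\zeta=|\mu|/2$. Since $C_d=2e^b$, we can choose $B>0$ with $\lambda\le\zeta e^{-b-B}$. Then $\sinh x\ge x^3/6$ shows that Lemma \ref{lem:barrier} applies at $k_1=1$. This proves $\mu_c\ge-C_d\lambda$.

\emph{Continuity.} We show that the set of broken $\mu$ is open. Let $\Phi_*=\Phi_*(\mu)>0$, and put $B=\Phi_*/4$ and $\zeta=\min\{1/2,\,c_0/(8\Phi_*)\}$. For $x\ge\Phi_*/2$ and small $\ell$ we have $E\ge\frac14\ell e^{-b}e^{x/(2\ell)}$. We can therefore fix a small $k_1$ such that $\hat u_{k_1}$ exceeds the bound $C(1+x^3)$ of \eqref{eq:growth} on this half-line, with $C$ valid in a neighbourhood of $\mu$.

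By Lemma \ref{lem:depth} and continuity, $u_{k_1}(\Phi_*/2)\le-c_0k_1^2/16$ for all $\mu'$ close to $\mu$. Convexity then gives $u_{k_1}\le-\zeta k_1^2x\le\hat u_{k_1}$ on $[0,\Phi_*/2]$. By Lemma \ref{lem:barrier} all these $\mu'$ are broken.

It follows that $\Phi_*(\mu_c)=0$. Finally, $\limsup_{\mu\uparrow\mu_c}\Phi_*(\mu)\le\bar\Phi_k(\mu_c)$ for every $k$, and the right hand side tends to zero with $k$.
\end{proof}

It remains to remove the regulator from the vertices. The next statement holds arbitrarily close to the critical point, and its constants may depend on $d$, $\mu$, $\lambda$, $n$ and $h_0$.

\begin{theorem}
\label{th:IR}
Let the theory be symmetric or broken, and fix $h_0>0$. For every $n\ge2$ there is a finite limit $v_n(0,h)$, and as $k\to0$
\begin{equation}
\label{eq:rate}
v_n(k,h)=v_n(0,h)+O(k^{d+2})\qquad\text{uniformly in }0<h\le h_0 .
\end{equation}
The same holds for $\Phi_k$. The limits $k\to0$ and $h\to0$ of $v_n$, $\Phi_k$ and $R_k$ commute. Denoting the double limits by a star, we have:
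\begin{enumerate}
\item In the symmetric phase $R_*=0$, the odd vertices vanish, and $m_*^2>0$. If $d>2$ and $\mu_c>-1$, then $m_*^2\le\mu-\mu_c$.
\item In the broken phase $R_*=1$, $g_*>0$ and $0<m_*^2\le\lambda\Phi_*^2/3$. The limiting potential is constant on $[-\Phi_*,\Phi_*]$ and infinitely differentiable on $[\Phi_*,\infty)$. Its right derivatives at $\Phi_*$ are the limiting vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
The vacuum corresponds to the source $J=s\Phi_k+h$. Both $\Phi_k\le\Phi_\Lambda$ and $J$ are bounded, and so is $1/\chi$ at the vacuum, by \eqref{eq:growth}. The main task is to show that, at the vacuum,
\begin{equation}
\label{eq:goal}
m_k^2\ge c>0,\qquad|\chi_j|\le C_j\quad(j\ge1),
\end{equation}
uniformly for small $k$ and $0\le h\le h_0$.

In the symmetric phase fix $k_1<k_c$. For $k\le k_1$ we have $u_k'\ge U_{k_1}''(0)>0$ everywhere, so $\chi$ is uniformly bounded. The maximum principle applied to \eqref{eq:chij} then gives \eqref{eq:goal}.

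In the broken phase $\chi(s,0)>1/s$ diverges. We show in three steps that the diffusion \eqref{eq:X}, started at the vacuum, reaches the singular region too rarely for this to matter.

\emph{Step 1: a wedge around the vacuum.} Call $\gamma=\Phi_*-\varepsilon$ admissible if $0<\varepsilon<\min\{\Phi_*/2,\,c_0/8\}$. We claim that there are $\theta,c_1>0$ such that for small $s$
\begin{equation}
\label{eq:wedge}
M\ge\gamma+\theta,\qquad u'(M)\ge c_1s\qquad\text{whenever }J\ge\gamma s .
\end{equation}
By monotonicity it suffices to consider $x_b=M(s,\gamma s)$. Take $s$ so small that $\bar\Phi_k\le\Phi_*+\varepsilon$. Since $u(\gamma)<0=u(\bar\Phi_k)$, we have $\gamma<x_b<\bar\Phi_k$, and
\[
-u(x_b)=s(x_b-\gamma)<2\varepsilon s<c_0s/4 .
\]
Let $x_m>0$ be the minimum point of $u$. If $x_b\le x_m$, convexity and Lemma \ref{lem:depth} would give $-u(x_b)\ge\eta_kx_b/x_m\ge c_0s/4$. So $x_b>x_m$, and convexity gives
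\[
u'(x_b)\ge\frac{u(x_b)+\eta_k}{2\Phi_*}\ge\frac{3c_0s}{8\Phi_*},\qquad
s(x_b-\gamma)=-u(x_b)\ge c_0s\,\frac{\bar\Phi_k-x_b}{2\Phi_*}.
\]
As $\bar\Phi_k-x_b\ge\varepsilon-(x_b-\gamma)$, the claim holds with $\theta=c_0\varepsilon/(2\Phi_*+c_0)$.

\emph{Step 2: leaving the wedge.} For admissible $\gamma$ and $L>0$, let $\cD(\gamma,L)$ be the region $\gamma s\le J\le L$, $0<s\le s_1$, with $s_1$ small. Take admissible $\gamma<\gamma'$ and $0<L'<L$. Start the process anywhere in $\cD(\gamma',L')$, and let $T$ be its exit time from $\cD(\gamma,L)$, capped at $s_1$. Put $\theta'=\min\{\theta,\gamma'-\gamma\}$. Up to time $T$, \eqref{eq:wedge} and \eqref{eq:Mbound} give
\[
(\gamma+\theta')\sigma\le X_\sigma-(N_\sigma-N_s)\le L'+(A+L)\sigma .
\]
If $(A+L+\theta')s_1\le L-L'$, an exit through either side requires $|N_T-N_s|\ge\theta'T$. The variance of $N_\sigma-N_s$ is at most $\sigma^{1+d/2}$. The Gaussian maximal inequality therefore gives
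\[
\PP\big(T<s_1,\ \sigma/2<T\le\sigma\big)\le2\exp\big(-\tfrac18\theta'^2\sigma^{-\alpha}\big).
\]
We sum over $\sigma=2^{-i}s_1$, $i\ge0$, and use $\alpha>0$. For small $s_1$, uniformly in the starting point,
\begin{equation}
\label{eq:T}
\EE\,T^{-q}\le C_q\quad\text{for all }q>0,\qquad\PP(T=s_1)\ge\tfrac12 .
\end{equation}

\emph{Step 3: bounds in the wedge.} The inverse curvature $Y=1/u'(M)=\chi/(1-s\chi)$ satisfies $0<Y\le1/(c_1s)$ on $\cD(\gamma,L)$. Using $\cL\chi=-\chi^2$ we find
\[
\cL Y=\frac{2\nu s\,\chi_2^2}{(1-s\chi)^3}\ge0 .
\]
Hence $Y(s,J)\le\EE\,Y(T,X_T)\le c_1^{-1}\EE\,T^{-1}$ on $\cD(\gamma',L')$. As the parameters were arbitrary, $Y$ and $\chi\le Y$ are bounded on every admissible wedge.

For the higher derivatives we first need a crude bound. Near a point $(s,J)$ with $0\le J\le L$, measure both variables in units of $s^{d/2}$. On the interval $[s,s+s^{d/2}]\subset[s,2s]$, equation \eqref{eq:Burgers} then has viscosity of order one, and $M$ is bounded. The local estimates give $|\chi_j|\le Cs^{-jd/2}$.

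Suppose that $\chi_1,\dots,\chi_{j-1}$ are bounded on every admissible wedge. Then the coefficient $(j+1)\chi$ and the source in \eqref{eq:chij} are bounded on $\cD(\gamma,L)$. The Feynman--Kac formula gives on $\cD(\gamma',L')$
\[
|\chi_j(s,J)|\le C+C\,\EE\,|\chi_j(T,X_T)|\le C+C'\,\EE\,T^{-jd/2},
\]
which is bounded by \eqref{eq:T}. This completes the induction. Similarly, $(\cL+3\chi)\chi_2=0$ and $\chi_2<0$ give
\begin{equation}
\label{eq:gpos}
-\chi_2(s,J)\ge\EE\big[-\chi_2(T,X_T)\big]\ge\tfrac12\min_{\gamma s_1\le J'\le L}|\chi_2(s_1,J')|>0 .
\end{equation}
The vacuum has $J\ge s\Phi_*$, so it lies in an admissible wedge. This proves \eqref{eq:goal}.

\emph{The limits.} In both phases the vertices are polynomials in $s$, $1/\chi$ and the $\chi_j$. By \eqref{eq:goal} they are bounded, and so is $1/m_k^2$. Then \eqref{eq:hier} gives $\d_kv_n=O(k^{d+1})$ and $\d_k\Phi_k=O(k^{d+1})$, uniformly in $0\le h\le h_0$. Integration proves \eqref{eq:rate}. At fixed small $k$ these functions are continuous up to $h=0$, so uniform convergence lets us exchange the limits.

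In the symmetric phase $\Phi_k=O(h)$, so $R_k=O(h)$ uniformly, by Theorem \ref{th:flow}. The odd vertices vanish at $h=0$ because $U_k$ is even. Lemma \ref{lem:ABF} gives $\d_\mu U_k''(0)\le1$, and $U_k''(0)<0$ at $\mu_c$. Hence $m_*^2\le\mu-\mu_c$.

In the broken phase \eqref{eq:R} gives $R_k^2=1-O(h)$ uniformly, and Theorem \ref{th:flow} then gives $m_*^2\le\lambda\Phi_*^2/3$. The bound $g_*>0$ follows from \eqref{eq:gpos} and \eqref{eq:dict}. By monotonicity and \eqref{eq:growth}, $u_k$ converges locally uniformly to a function $u_0$. It vanishes on $[0,\Phi_*]$, where $-k^2x\le u_k\le0$. The relations
\[
u_k(\Phi_k)=h,\qquad\d_h\Phi_k=1/v_2,\qquad\d_hv_n=v_{n+1}/v_2
\]
pass to the uniform limit, for every $h_0$. They show that $u_0$ is smooth on $[\Phi_*,\infty)$, with the stated derivatives.
\end{proof}

\section{Discussion and conclusions}
\label{sec:discussion}

The description of SSB through the running vacuum \cite{JMP} remains valid when all vertices of the local potential are kept. One evolution equation covers both phases, and for any nonzero explicit breaking its mass is positive at every scale. The quartic Ward identity has to be replaced by \eqref{eq:Ward}, and the ratio $r_k$ by $R_k$. The price is that $R_k$ uses the potential at a finite distance from the vacuum. If only local data are wanted, Theorem \ref{th:IR} shows that the limiting cubic coupling also separates the phases.

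The flattening of the potential does not affect the convergence of the vacuum vertices. The proof shows the reason. At scale $k$ the regulator keeps the vacuum at a distance $k^2\Phi_*$ from the singular point $J=0$, while the noise accumulated up to that scale is of order $k^{1+d/2}$. For $d>2$ the distance is much larger, and the probability of crossing it is at most of order $\exp(-ck^{2-d})$. As a by-product we obtain a proof, throughout the broken phase, of the jump of the inverse susceptibility found in \cite{IPPR,Caillol}. If the usual critical exponents exist, \eqref{eq:meanfield} and the bound $m_*^2\le\mu-\mu_c$ imply that the order parameter exponent is at most $1/2$ and the susceptibility exponent is at least $1$.

All our statements concern the LPA with the optimized regulator. In particular, the absence of order at $d=2$ confirms the conclusion of \cite{Defenu} about this approximation; the two dimensional Ising model does order. The constant $C_d$ is not optimized. We have not shown that the critical trajectory converges to a scaling solution, nor that the Taylor series of the limiting vertices converges. These two questions, and the inclusion of wave function renormalization, are left open.

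\end{document}
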